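\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DMb}{\overline{DM}}
\newcommand{\wD}{{}^wD}
\newcommand{\wDM}{{}^wDM}
\newcommand{\pH}{{}^pH}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
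\newtheorem{para}[theorem]{}

\title[Motivic intersection complex in positive characteristic]{Motivic intersection complex of arbitrary varieties\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift S.~Morel's weight truncations to Voevodsky motives over any separated scheme of finite type over a finite field, compatibly with all $\ell$-adic realizations. Consequently every variety over a finite field carries a canonical motive which realizes to its intersection complex and has only scalar endomorphisms. This motive is ind-constructible. Modulo motives with zero realization it is constructible and self-dual, and the decomposition theorem holds.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The aim of this article is to construct motivic weight truncations, and with them a motivic intersection complex, for all varieties over a finite field. There is no restriction on the dimension or on the singularities, and no conjecture is assumed.

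Let $X$ be a variety of dimension $d$ with smooth locus $j:U\hookrightarrow X$. Its intersection complex $IC_X$ is expected to be the realization of an object $IM_X$ of the category $DM(X)$ of motivic sheaves. Corti and Hanamura \cite{CH} deduced this, together with a motivic decomposition theorem, from the conjectures of Grothendieck and Murre. Wildeshaus \cite{Wi12} proposed to characterize $IM_X$ as a Chow motive extending $1_U$ whose endomorphisms are determined by their restrictions to $U$.

Unconditional constructions in $DM(X)$ have needed either small dimension or special geometry. Wildeshaus \cite{Wi17} treats boundaries of abelian type, in particular Baily--Borel compactifications, and controls endomorphisms up to a nilpotent ideal. Vaish \cite{Va17} starts from Morel's formula \cite{Mo}
\[
IC_X=w_{\le d}\,j_*\Q_\ell
\]
and lifts enough of the truncation functors to define $IM_X$ for threefolds. The full characterization of Wildeshaus was verified in \cite{Va18} for Shimura varieties whose boundary fibres involve abelian varieties of dimension $\le 2$, and by Rastogi and Vaish \cite{RV} for all threefolds. In characteristic zero there is also an intersection complex among perverse Nori motives \cite{IM}, but these are not known to embed in $DM(X)$.

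\subsection{}
Two things prevent the method of \cite{Va17,Va18} from going further. One needs the K\"unneth components of smooth projective varieties over the function field of every stratum. One also needs the vanishing of all morphisms from a component of lower weight to shifts of a component of higher weight. Both are open beyond surfaces, and the second is open even for abelian varieties.

Call a constructible motive a \emph{phantom} if all its $\ell$-adic realizations vanish. We show that in characteristic $p$ both statements hold modulo phantoms, and that this suffices to construct the truncations in $DM(X)$ itself.

\subsection{}
Let $k$ be a finite field of characteristic $p$ and let $X$ be separated of finite type over $k$. We write $DM(X)$ for the category of motives with rational coefficients, with arbitrary direct sums allowed, and $DM_c(X)$ for the constructible ones. Let $\wDM^{\le a}(X)$ be the localizing subcategory generated by the constructible motives whose $\ell$-adic perverse cohomology sheaves all have weights $\le a$, for every $\ell\ne p$. Its inclusion has a right adjoint $w_{\le a}$ for formal reasons. What is not formal is that this adjoint has the correct realization.

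\begin{theorem*}[See \ref{main}]
For every $M\in DM_c(X)$, every $a\in\Z$ and every $\ell\ne p$, the $\ell$-adic realization of $w_{\le a}M$ is Morel's truncation $w_{\le a}$ of the realization of $M$.
\end{theorem*}

\begin{corollary*}[See \ref{IC} and \ref{ICX}]
Let $X$ be any variety of dimension $d$ over $k$. The motive $IM_X:=w_{\le d}j_*1_U\in DM(X)$ restricts to $1_U$, realizes to $IC_X$ for every $\ell\ne p$, and satisfies
\[
\End(IM_X)=\End(1_U)=\Q .
\]
Moreover there is a constructible motive on $X$ which realizes to $IC_X\oplus IC_X[1]$ for every $\ell\neq p$.
\end{corollary*}

The same holds with coefficients, and intermediate extension is then a fully faithful functor. In particular Hecke algebras act on the resulting intersection motives (\ref{hecke}). A motive realizing to $IC_X$ exists over any field of characteristic $p$ (\ref{anyfield}). We also obtain:

\begin{theorem*}[See \ref{decomposition} and \ref{ICX}]
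Let $f:Y\to X$ be projective with $Y$ smooth over $k$. Modulo phantoms, $f_*1_Y$ is a direct sum of intermediate extensions, and this decomposition realizes to that of \cite{BBD}. Modulo phantoms, $IM_X$ is self-dual and is a summand of a Chow motive.
\end{theorem*}

These results stop short of the conjectures of \cite{CH,Wi12} in one respect: we do not prove that $IM_X$ is itself constructible, and hence we do not prove that it is a Chow motive. Both follow if there are no nonzero phantoms on $X$, as the conservativity conjecture predicts. The method depends on Frobenius and says nothing in characteristic zero.

\subsection{}
The proof takes place in the quotient $\DMb(X)$ of $DM_c(X)$ by the phantoms. There realization is conservative by construction, so the motive of a smooth projective variety is killed by a Schur functor. This consequence of conservativity is well known, see \cite{Ay,Bo}. A Cayley--Hamilton identity for super matrices then shows that Frobenius satisfies its characteristic polynomial. The identity is of the kind found by Kantor and Trishin \cite{KT}; see \cite{DPM} for its relatives in tensor categories. Over $k$ this gives the K\"unneth decomposition as in \cite{KM}, and the required vanishing as in \cite{So,Ge}.

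Over a base of positive dimension Frobenius is no longer an endomorphism of the family. We spread out the degree operator from a fibre, one dimension at a time, using inverse Lefschetz operators of a total space. This is modelled on Andr\'e's deformation principle for motivated cycles \cite{An96,An06}. We need a version which produces morphisms in $\DMb$ and works for all $\ell$ at once (\ref{lifting}). The operator obtained is correct only in realization, but a second use of Cayley--Hamilton extracts exact projectors from it. Gluing as in \cite{Va17,Va18} gives the truncations on $\DMb(X)$, and the localization theorem of Thomason and Neeman \cite{Ne} carries them back to $DM(X)$.

\subsection{Outline}
Section~\ref{sec:prelim} collects the facts on motives and weights that we use, introduces $\DMb(X)$, and proves the Cayley--Hamilton identity. In \S\ref{sec:field} we work over $k$, and in \S\ref{sec:spread} we construct K\"unneth decompositions in families. The main theorem is proved in \S\ref{sec:trunc}. It is applied to intersection complexes in \S\ref{sec:ic} and to Shimura varieties in \S\ref{sec:shimura}.

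\subsection{Notation}
The field $k$ has $q$ elements, and $\ell$ runs over all primes different from $p$. Unless stated otherwise schemes are separated of finite type over $k$, with structure map $a_X$. A variety is an integral scheme. We write $M\tw r=M(r)[2r]$, and $h_S(Y)=\pi_*1_Y$ for $\pi:Y\to S$. We normalize $IC_X$ so that it restricts to $\Q_\ell$ on the smooth locus. A thick subcategory is a triangulated subcategory closed under summands.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weight truncations of sheaves}

\begin{para}\label{mstruct}
Following \cite{Va18}, an \emph{$m$-structure} on a triangulated category $D$ is a pair of thick subcategories $(D^{\le},D^{>})$ with $\Hom(D^{\le},D^{>})=0$ such that every $M\in D$ lies in a distinguished triangle
\[
A\to M\to B\to,\qquad A\in D^{\le},\ B\in D^{>}.
\]
It is both a $t$-structure and a weight structure, and the triangle is functorial in $M$. If $D$ is idempotent complete and we only know that $\Hom(D^{\le},D^{>})=0$, then the objects admitting such a triangle form a thick subcategory. Indeed morphisms, and in particular idempotents, extend uniquely to the triangles; see \cite[\S2.1]{Va18}.
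\end{para}

\begin{para}\label{morel}
Let $\wD^{\le a}(X)$, resp.\ $\wD^{>a}(X)$, consist of the $K\in D^b_m(X,\Q_\ell)$ such that every $\pH^i(K)$ has weights $\le a$, resp.\ $>a$. We use the following results of \cite[\S3.1]{Mo}.
\begin{enumerate}[(W1)]
\item These subcategories form an $m$-structure. Its truncations are written $w_{\le a}$ and $w_{>a}=w_{\ge a+1}$.
\item If $f$ is quasi-finite, then $f^*,f_!$ preserve $\wD^{\le a}$ and $f_*,f^!$ preserve $\wD^{>a}$.
\item Let $j$ be an open immersion with closed complement $i$, and let $K$ be perverse and pure of weight $a$. Then $j_{!*}K=w_{\le a}j_*K=w_{\ge a}j_!K$. In particular $i^*j_{!*}K\in\wD^{\le a-1}$ and $i^!j_{!*}K\in\wD^{>a}$.
\end{enumerate}
We also need:
\begin{enumerate}[(W4)]
\item[(W4)] If $K\in\wD^{\le a}(X)$ and $K'\in\wD^{>a}(X)$, then all eigenvalues of Frobenius on $\mathrm{Ext}^*_{X_{\bar k}}(K,K')$ have positive weight.
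\end{enumerate}
To see this, reduce to $K,K'$ perverse and pure of weights $b<b'$. Then $\mathrm{Ext}^i$ vanishes for $i<0$ and has weights $\ge b'-b+i$ by \cite[5.1.15]{BBD}.
\end{para}

\subsection{Motivic sheaves}

\begin{para}\label{motives}
We take for $DM(X)$ the Beilinson motives of \cite{CD19}, viewed as a stable $\infty$-category as in \cite[\S2]{RS}, so that $DM(X)=\Ind DM_c(X)$. The symbol $\Hom$ refers to the homotopy category. We use the following properties, for which see \cite[\S\S4, 14--16]{CD19} and \cite{dJ}.
\begin{enumerate}[(M1)]
\item The six operations exist, preserve $DM_c$, and satisfy localization, base change, purity and duality. For $X$ smooth, $\Hom(1,1\tw r)=CH^r(X)_\Q$. If $Y\to S$ is smooth and projective of pure relative dimension $r$, then $h_S(Y)$ is dualizable with dual $h_S(Y)\tw r$. Over $k$, $DM_c$ is Voevodsky's category of geometric motives.
\item (Continuity) For a noetherian finite dimensional scheme which is a cofiltered limit of such schemes with affine transition maps, $DM_c$ is the colimit of the corresponding categories.
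\item Over any field $K$, every object of $DM_c(K)$ is dualizable. It lies in the thick subcategory generated by finitely many $h_K(Y)(n)$, with $Y$ connected, smooth and projective over a finite extension $K'$ of $K$. The fields $K'$ may be enlarged at will.
\item If $\varphi:Y'\to Y$ is proper and surjective between smooth schemes of the same pure dimension over a perfect field, then a normalized trace splits $1_Y\to\varphi_*1_{Y'}$.
\end{enumerate}
\end{para}

\begin{para}
There are symmetric monoidal realization functors $r_\ell:DM_c(X)\to D^b_c(X,\Q_\ell)$ commuting with the six operations \cite[7.2.24]{CD16}. By \cite{De80} they take values in $D^b_m(X,\Q_\ell)$. We extend them by colimits to
\[
r_\ell:DM(X)\to\Ind D^b_m(X,\Q_\ell).
\]
The target contains $D^b_m(X,\Q_\ell)$ as a full subcategory. The realizations of a dualizable motive have lisse cohomology sheaves.
\end{para}

\subsection{Motives modulo phantoms}

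\begin{definition}
Let $P(X)\subset DM_c(X)$ consist of the $M$ with $r_\ell M=0$ for all $\ell$. Let $\DMb(X)$ be the idempotent completion of the Verdier quotient $DM_c(X)/P(X)$. Put $R(X)=\End_{\DMb(X)}(1)$; this is a commutative $\Q$-algebra.
\end{definition}

\begin{para}\label{quotient}
The six operations preserve phantoms. Hence they descend to $\DMb$, together with their adjunctions and the localization triangles. The $r_\ell$ descend too, and they are jointly \emph{conservative} on $\DMb(X)$: an object with zero realizations is zero, and a morphism with invertible realizations is invertible.

For $A\in\DMb(X)$ the object $A\oplus A[1]$ is the image of a constructible motive. Indeed, if $A$ is the image of an idempotent $e$ in the Verdier quotient, then $A\oplus A[1]$ is a cone of $1-e$.

By the localization theorem \cite[Theorem 2.1]{Ne}, the functor
\[
\Pi:DM(X)\to\Ind\DMb(X)
\]
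is the Verdier quotient by the localizing subcategory generated by $P(X)$, and it has a fully faithful right adjoint $\Pi_*$. Each $r_\ell$ factors through $\Pi$. We usually omit $\Pi$ when it is applied to a constructible motive.
\end{para}

\begin{definition}
Let $\DMb^{\le a}(X)$, resp.\ $\DMb^{>a}(X)$, consist of the objects of $\DMb(X)$ all of whose realizations lie in $\wD^{\le a}(X)$, resp.\ $\wD^{>a}(X)$. An object of $\DMb(X)$ or of $DM_c(X)$ has \emph{Morel weight $a$} if all perverse cohomology sheaves of all its realizations are pure of weight $a$.
\end{definition}

\begin{definition}
Let $S$ be smooth and connected, and let $\pi:Y\to S$ be smooth and projective. A \emph{K\"unneth decomposition} of $Y/S$ is an isomorphism $h_S(Y)\cong\bigoplus_i h^i$ in $\DMb(S)$ such that every $r_\ell(h^i)$ is concentrated in degree $i$.
\end{definition}

Then $r_\ell(h^i)=R^i\pi_*\Q_\ell[-i]$. By \cite{De80}, $h^i$ has Morel weight $i+\dim S$, and its rank does not depend on $\ell$.

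\subsection{A Cayley--Hamilton identity}

For a monic polynomial $P$ over a commutative ring, let $p_j(P)$ be the $j$-th power sum of its roots. It is a universal polynomial in the coefficients of $P$.

\begin{lemma}\label{CH}
Let $S$ be smooth and connected and let $M\in\DMb(S)$ be dualizable. Suppose that for every $\ell$ the even cohomology sheaves of $r_\ell M$ have total rank $m$, and the odd ones have total rank $n$. Let $f\in\End(M)$, and let $P,Q\in R(S)[z]$ be monic of degrees $m,n$ with
\[
\tr(f^j)=p_j(P)-p_j(Q)\qquad\text{for }1\le j<N:=(m+1)(n+1).
\]
Then $\Res(P,Q)\,P(f)\,Q(f)=0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the rectangular partition of $N$ with $m+1$ rows and $n+1$ columns, and let $\chi_\lambda$ be the corresponding character of $\mathfrak S_N$. The element $\sum_\sigma\chi_\lambda(\sigma)\sigma$ is a nonzero multiple of an idempotent. It kills the $N$-th tensor power of a super vector space of dimension $(m|n)$ \cite{BR}. By conservativity the image of this idempotent on $M^{\otimes N}$ is zero.

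For $\sigma\in\mathfrak S_N$ let $c(\sigma)$ be the cycle containing $N$. The partial trace of $\sigma\circ(f^{\otimes(N-1)}\otimes 1)$ over the first $N-1$ factors is
\[
f^{|c(\sigma)|-1}\prod_{c\ne c(\sigma)}\tr(f^{|c|}),
\]
where $c$ runs over the cycles of $\sigma$. Sum this against $\chi_\lambda(\sigma)/(N-1)!$ and compare with the formula $s_\lambda=\frac1{N!}\sum_\sigma\chi_\lambda(\sigma)\prod_cp_{|c|}$ for the Schur function. We get $\Phi(f)=0$, where
\[
\Phi(z)=\sum_{j\ge1}j\,\frac{\partial s_\lambda}{\partial p_j}\,z^{j-1}.
\]
The derivatives involve only $p_1,\dots,p_{N-1}$, and they are evaluated at $p_j=p_j(P)-p_j(Q)$.

It remains to show that $\Phi=\pm\Res(P,Q)PQ$. This is a universal identity, so we may take $P=\prod(z-x_\alpha)$ and $Q=\prod(z-y_\beta)$ with indeterminate roots. For $m+1$ variables $x'$ and $n+1$ variables $y'$, the value of $s_\lambda$ at $p_j=\sum x'^j-\sum y'^j$ is $\prod(x'-y')$, by the factorization formula of \cite{BR}. Take $x'=(x,z+\epsilon)$ and $y'=(y,z)$. The value is then
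\[
\epsilon\prod_{\alpha,\beta}(x_\alpha-y_\beta)\prod_\alpha(x_\alpha-z)\prod_\beta(z+\epsilon-y_\beta),
\]
and by the chain rule its derivative at $\epsilon=0$ is $\Phi(z)$.
\end{proof}

\begin{para}\label{charpoly}
Suppose that $M$ is dualizable and that every $r_\ell M$ is concentrated in degree $i$, where it has rank $b$. For $f\in\End(M)$ let $\chi_f\in R(S)[z]$ be the monic polynomial of degree $b$ such that
\[
p_j(\chi_f)=(-1)^i\tr(f^j)\qquad(1\le j\le b).
\]
It realizes to the characteristic polynomial of $f$ on the cohomology sheaf in degree $i$. Lemma~\ref{CH} with $m=0$ or $n=0$ gives $\chi_f(f)=0$. Multiplying by powers of $f$ and taking traces, we see that the displayed identity holds for all $j\ge1$.
\end{para}

\section{Main results}\label{sec:main}

\subsection{Weights over a finite field}\label{sec:field}

\begin{para}\label{frob}
The $q$-power Frobenius of smooth $k$-schemes commutes with finite correspondences and with products. It therefore defines a tensor automorphism of the identity functor of Voevodsky's category $DM_c(k)$, compatible with shifts. Let $F$ be its inverse. For $Y$ smooth and projective, $F$ acts on $h_k(Y)(n)$ by $q^{-n}\mathrm{Frob}_Y^*$. It descends to an automorphism of the identity functor of $\DMb(k)$.
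\end{para}

\begin{proposition}\label{field}
\begin{enumerate}[(1)]
\item Every smooth projective $Y/k$ has a K\"unneth decomposition.
\item Let $M\in\DMb(k)$. If no eigenvalue of Frobenius on any $H^*(r_\ell M)$ has weight $0$, then $\Hom(1,M)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $P_i$ be the characteristic polynomial of Frobenius on $H^i(Y_{\bar k},\Q_\ell)$. It lies in $\Q[z]$, it does not depend on $\ell$, and its roots have weight $i$. The traces of the powers of $F$ on $h_k(Y)$ lie in $\End_{DM(k)}(1)=\Q$, so they can be computed in a realization. Apply \ref{CH} with $P=\prod_{i\text{ even}}P_i$ and $Q=\prod_{i\text{ odd}}P_i$. The resultant is a nonzero rational number, so $\prod_iP_i(F)=0$ in $\DMb(k)$. The $P_i$ are pairwise coprime, and the Chinese remainder theorem gives summands $h^i(Y)$ killed by $P_i(F)$.

(2) Let $D_m\subset\DMb(k)$ be the thick subcategory generated by all $h^i(Y)(n)$ with $i-2n=m$. On each object of $D_m$, the automorphism $F$ is killed by a nonzero rational polynomial whose roots have weight $m$, because this property passes to shifts, cones and summands. Since $F$ commutes with all morphisms, $\Hom(D_m,D_{m'})=0$ for $m\ne m'$. So the finite sums $\bigoplus M_m$ with $M_m\in D_m$ form a thick subcategory, and by (M3) this is all of $\DMb(k)$.

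The eigenvalues of Frobenius on $H^*(r_\ell M_m)$ have weight $m$. Under our hypothesis $M_0$ has zero realizations, so $M_0=0$. As $1\in D_0$, the claim follows.
\end{proof}

\begin{corollary}\label{orth}
\begin{enumerate}[(1)]
\item For every $X$ and $a$ we have $\Hom(\DMb^{\le a}(X),\DMb^{>a}(X))=0$.
\item Let $x:T\to S$ be a morphism of smooth schemes which is bijective on geometric connected components. Then $x^*:R(S)\to R(T)$ is an isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $A$ and $B$ lie in the two subcategories. Replacing them by $A\oplus A[1]$ and $B\oplus B[1]$, we may assume that they come from $DM_c(X)$. By adjunction
\[
\Hom_{\DMb(X)}(A,B)=\Hom_{\DMb(k)}(1,a_{X*}\underline{\Hom}(A,B)).
\]
This vanishes by (W4) and \ref{field}(2).

(2) We have $R(S)=\Hom_{\DMb(k)}(1,h_k(S))$, and likewise for $T$. The $i$-th cohomology of a smooth scheme has weights $\ge i$, and $x^*$ is bijective on $H^0$. So \ref{field}(2) applies to all shifts of the cone of $h_k(S)\to h_k(T)$.
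\end{proof}

\subsection{Spreading out}\label{sec:spread}

\begin{para}\label{situation}
We consider the following data:
\begin{itemize}
\item a smooth connected scheme $T$;
\item a smooth projective curve $\bar C\to T$ with geometrically connected fibres, and a section $x$;
\item a smooth projective $W\to T$ of pure relative dimension $n+1$, and a $T$-morphism $g:W\to\bar C$;
\item an open $C\subset\bar C$ containing $x(T)$ on which $E:=g_*1_W$ is dualizable.
\end{itemize}
The fibres of $g$ need not be smooth. Put $H=h_T(W)$ and $V=x^*E$. There are restriction and Gysin morphisms
\[
\rho:H\to V,\qquad\gamma:V\to H\tw1 .
\]
They are obtained by tensoring $E$ with $1\to x_*1$ and with $x_*1\to1\tw1$, and then pushing forward to $T$. The first Chern class of a $T$-ample line bundle on $W$ gives $L:E\to E\tw1$. It induces operators $L$ on $H$ and $V$ which commute with $\rho$ and $\gamma$.

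Fix a closed point $t\in T$ and a geometric point $\bar t$ above it. For each $\ell$ let $\mathsf H^*$ and $\mathsf V^*$ be the cohomology of the stalks of $r_\ell H$ and $r_\ell V$ at $\bar t$. We omit Tate twists on these vector spaces. Let $\mathsf I^*\subset\mathsf V^*$ be the invariants of $\pi_1(C_{\bar t},x(\bar t))$.
\end{para}

\begin{para}\label{leray}
We recall what the decomposition and relative hard Lefschetz theorems \cite[5.3.8, 5.4.5, 5.4.10]{BBD} give for $g_t$. Put $\mathcal P^j=\pH^{j+1}(g_{t*}\Q_\ell)$. It is pure of weight $j+1$, and on $C_t$ it equals $R^jg_{t*}\Q_\ell[1]$. Over $\bar t$ the complex $g_{t*}\Q_\ell$ is the sum of the $\mathcal P^j[-j-1]$. Each $\mathcal P^j$ is there the sum of the constant perverse sheaf $\mathsf I^j[1]$ and of a semisimple perverse sheaf without constant constituents. The latter has hypercohomology only in degree $0$.

The perverse filtration of $\mathsf H^i$ thus has three graded pieces. From the subspace to the quotient they are
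\[
\mathsf I^{i-2},\qquad H^0(\bar C_{\bar t},\mathcal P^{i-1}),\qquad\mathsf I^i .
\]
The map $\rho$ is the projection to the quotient. The image of $\gamma$ is the subspace, and $\gamma$ maps $\mathsf I^{i-2}$ isomorphically onto it. In particular $\rho\gamma=0$ on $\mathsf V^*$.

Finally $L^m:\mathcal P^{n-m}\to\mathcal P^{n+m}(m)$ is an isomorphism. Hence $\mathsf I^*$ satisfies hard Lefschetz with centre $n$. For $0\le i\le n$ we write $\mathsf I^i=\mathsf I^i_0\oplus L\mathsf I^{i-2}$, where $\mathsf I^i_0$ is the kernel of $L^{n-i+1}$.
\end{para}

\begin{lemma}\label{operatorB}
Let $0\le i\le n$, and let $\Lambda_i:\mathsf H^{2n+2-i}\to\mathsf H^i$ be the inverse of $L^{n+1-i}$. The operator
\[
B=\rho\,\Lambda_i\,\gamma\,L^{n-i}:\mathsf I^i\to\mathsf I^i
\]
kills $L\mathsf I^{i-2}$ and restricts to an automorphism of $\mathsf I^i_0$. The dimension of $\mathsf I^i_0$ does not depend on $\ell$.
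\end{lemma}

\begin{proof}
The inverse $\Lambda_i$ exists by hard Lefschetz for $W_{\bar t}$ \cite{De80}. Put $m=n+1-i$. For $b\in\mathsf I^{i-2}$ we have $BLb=\rho\Lambda_iL^m\gamma b=\rho\gamma b=0$. For $a\in\mathsf I^i$ put $v=\Lambda_i\gamma L^{m-1}a$. Then $L^mBa=\rho L^mv=\rho\gamma L^{m-1}a=0$, so $Ba\in\mathsf I^i_0$.

Suppose that $Ba=\rho v=0$. Then $v$ has a class in the middle graded piece $H^0(\mathcal P^{n-m})$. The map $L^m$ sends this piece isomorphically to the middle piece of $\mathsf H^{i+2m}$. As $L^mv$ lies in the image of $\gamma$, the class of $v$ is zero. So $v=\gamma b$ with $b\in\mathsf I^{i-2}$, and $\gamma L^{m-1}(a-Lb)=0$. Since $\gamma$ is injective on $\mathsf I^*$ and $L^{m-1}$ is injective on $\mathsf I^i$, we get $a=Lb$. Thus $B$ is injective on $\mathsf I^i_0$.

For the last claim it suffices to treat $\dim\mathsf I^j$. The lisse sheaf $\mathcal R^j=R^jg_{t*}\Q_\ell$ on $C_t$ is pure of weight $j$. Its local factors can therefore be read off from the zeta functions of the fibres of $g_t$, and its $L$-function does not depend on $\ell$. By geometric semisimplicity, $\dim\mathsf I^j=\dim H^2_c(C_{\bar t},\mathcal R^j)$. This is the number of reciprocal poles of weight $j+2$ of the $L$-function, because $H^0_c$ and $H^1_c$ have weights $\le j+1$.
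\end{proof}

\begin{proposition}\label{lifting}
In the situation of \ref{situation}, assume that $W/T$ has a K\"unneth decomposition. Let $c:1\to V\tw r$ be a morphism in $\DMb(T)$ whose class in $\mathsf V^{2r}$ lies in $\mathsf I^{2r}$ for every $\ell$. Then there is $\tilde c:1\to H\tw r$ in $\DMb(T)$ such that $\rho\tilde c$ and $c$ have the same class in $\mathsf V^{2r}$ for every $\ell$.
\end{proposition}

\begin{proof}
Write $H=\bigoplus H^i$ and let $0\le i\le n$. The component $H^i\to H^{2n+2-i}\tw{n+1-i}$ of $L^{n+1-i}$ is invertible by conservativity. Its inverse, extended by zero on the other summands, realizes to $\Lambda_i$. We give it the same name and put
\[
u=\Lambda_i\,\gamma\,L^{n-i}\rho\in\End(H^i).
\]
On $\mathsf H^i$ we have $\rho u=B\rho$. Also $u$ and $B$ have the same nonzero eigenvalues with multiplicities, being the two composites of a pair of maps between $\mathsf H^i$ and $\mathsf I^i$.

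Let $e=\dim\mathsf I^i_0$. Let $\chi\in R(T)[z]$ be the monic polynomial of degree $e$ whose coefficients are the top $e+1$ coefficients of $\chi_u$ (\ref{charpoly}). By \ref{operatorB}, for every $\ell$ it realizes to the characteristic polynomial of $B$ on $\mathsf I^i_0$. So $\chi(0)$ is a unit by conservativity. Put
\[
\psi(z)=\frac{\chi(0)-\chi(z)}{\chi(0)\,z}\in R(T)[z],\qquad \theta_i=\psi(u)\,\Lambda_i\,\gamma .
\]
For every $\ell$ and every $a\in\mathsf I^i_0$ we then have
\begin{equation}\label{theta}
\rho\,\theta_i\,L^{n-i}a=\psi(B)Ba=a .
\end{equation}

The class of $c$ has a Lefschetz decomposition $\sum_iL^{r-i/2}a_i$ with $a_i\in\mathsf I^i_0$. Here $i$ is even and $0\le i\le\min(2r,2n-2r)$. Suppose that $a_{i'}=0$ for all $i'<i$ and all $\ell$. Put $s=r-i/2$. The operator $L^{n-i-s}$ sends the term of index $i$ to $L^{n-i}a_i$. It sends a term of index $i'>i$ to $L^{n-(i+i')/2}a_{i'}=0$. Consider
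\[
\tilde c_i=L^s\,\theta_i\,L^{n-i-s}c:1\to H\tw r .
\]
By \eqref{theta}, $\rho\tilde c_i$ has class $L^sa_i$ for every $\ell$. So the class of $c-\rho\tilde c_i$ is invariant and has only terms of index $>i$. We repeat the step with this morphism in place of $c$. The process ends, and we take for $\tilde c$ the sum of the morphisms $\tilde c_i$ obtained.
\end{proof}

\begin{theorem}\label{kunneth}
Let $S$ be a variety and let $Y\to S$ be smooth and projective of pure relative dimension $r$. There is a smooth connected $S'$ with $\dim S'=\dim S$ and a dominant morphism $S'\to S$ such that $Y_{S'}/S'$ has a K\"unneth decomposition.
\end{theorem}

\begin{proof}
We use induction on $d=\dim S$. For $d=0$ we apply \ref{field}(1) over the finite field $k(S)$. Let $d>0$.

\emph{Reduction to the situation of \ref{situation}.} In an algebraic closure of $k(S)$ choose an algebraically closed subfield $K_0$ of transcendence degree $d-1$ over $k$. The compositum $K_0k(S)$ is the function field of a smooth projective connected curve $\bar C$ over $K_0$. A dense open $C\subset\bar C$ maps dominantly to $S$.

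Apply de Jong's theorem \cite[4.1]{dJ} to the components of a projective compactification of $Y_C\times_CY_C$ over $\bar C$. We get a smooth projective $W/K_0$ of pure dimension $2r+1$, a morphism $g:W\to\bar C$, and a proper surjection $g^{-1}(C)\to Y_C\times_CY_C$ over $C$. Put $M=h_C(Y_C)$ and $E=g_*1$. By (M1) and (M4),
\begin{equation}\label{summand}
\underline{\End}(M)=h_C(Y_C\times_CY_C)\tw r\quad\text{is a direct summand of}\quad E|_C\tw r .
\end{equation}
By (M2) and (M3) we can shrink $C$ so that $E|_C$ is dualizable. Choose $x\in C(K_0)$.

By (M2) all these data descend to a smooth connected $T$ of dimension $d-1$ with function field in $K_0$. We keep the same names for them. By the induction hypothesis we may replace $T$ so that both $W/T$ and $x^*Y_C/T$ have K\"unneth decompositions. Now $C$ is smooth and connected of dimension $d$, and it dominates $S$. We show that $S'=C$ works.

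\emph{Spreading out the degree operator.} Write $x^*M=\bigoplus M^i$. Let $c$ be the endomorphism of $x^*M$ which is multiplication by $i$ on $M^i$. Through \eqref{summand} it is a morphism $1\to V\tw r$. Its class is invariant, since monodromy preserves cohomological degree. By \ref{lifting} we get
\[
\tilde c\in\Hom_{\DMb(T)}(1,H\tw r)=\Hom_{\DMb(\bar C)}(1,E\tw r).
\]
Restrict $\tilde c$ to $C$ and project to the summand \eqref{summand}. This gives $f\in\End_{\DMb(C)}(M)$. For every $\ell$ it acts by $i$ on the stalk at $x(\bar t)$ of the $i$-th cohomology sheaf of $r_\ell M$. This sheaf is lisse and $C$ is connected, so $f$ acts on the whole sheaf by $i$.

\emph{Extracting the projectors.} By \ref{orth}(1), $\Hom(M^i,M^{i'})=0$ for $i<i'$. Hence $x^*f$ is triangular. Let $f_i\in\End(M^i)$ be its diagonal entries and put $\chi_i=\chi_{f_i}$. By \ref{orth}(2) we may identify $R(C)$ with $R(T)$ through $x^*$. Then \ref{charpoly} gives
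\[
\tr(f^j)=\sum_i\tr(f_i^j)=\sum_i(-1)^ip_j(\chi_i)\qquad(j\ge1).
\]
The polynomial $\chi_i$ realizes to a power of $z-i$. So for $i\ne i'$ the resultant $\Res(\chi_i,\chi_{i'})$ is a unit, by conservativity. Apply \ref{CH} with $P=\prod_{i\text{ even}}\chi_i$ and $Q=\prod_{i\text{ odd}}\chi_i$. We get $\prod_i\chi_i(f)=0$. Since the $\chi_i$ are pairwise comaximal in $R(C)[z]$, the object $M$ is a direct sum of objects $h^i$ killed by $\chi_i(f)$. The realizations of $h^i$ are concentrated in degree $i$.
\end{proof}

\subsection{Weight truncations}\label{sec:trunc}

\begin{theorem}\label{mbar}
For every $X$ and $a$, the pair $(\DMb^{\le a}(X),\DMb^{>a}(X))$ is an $m$-structure on $\DMb(X)$. Its truncations $\bar w_{\le a},\bar w_{>a}$ realize to those of Morel.
\end{theorem}

\begin{proof}
Orthogonality is \ref{orth}(1), and the second sentence follows from the first by (W1). Call an object \emph{good} if it admits a truncation triangle. By \ref{mstruct} the good objects form a thick subcategory. So it suffices to show that the image of any $M\in DM_c(X)$ is good. We may assume that $X$ is reduced. By noetherian induction we may also assume the theorem for all proper closed subschemes.

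\emph{$M$ is good on a nonempty open set.} Apply (M3) at a generic point of $X$, and enlarge the fields $K'$ as \ref{kunneth} requires. By (M2) there is an open neighbourhood $j:U\hookrightarrow X$ of this point such that $j^*M$ lies in the thick subcategory generated by finitely many motives $s_*h_S(Y)(n)$. Here $s:S\to U$ is finite, $S$ is smooth and connected, and $Y/S$ is smooth and projective with a K\"unneth decomposition. By (W2), the summand $s_*h^i(n)$ has Morel weight $i+\dim S-2n$. It lies in one of the two subcategories, so it is good. Hence $j^*M$ is good.

\emph{Gluing.} Let $i:Z\hookrightarrow X$ be the complement of $U$. As in \cite[1.4.10]{BBD}, define $A'$ and $A$ by distinguished triangles
\[
A'\to M\to j_*\bar w_{>a}j^*M\to,\qquad A\to A'\to i_*\bar w_{>a}i^*A'\to .
\]
Then $j^*A=\bar w_{\le a}j^*M$ and $i^*A=\bar w_{\le a}i^*A'$. By localization and (W2), $A\in\DMb^{\le a}(X)$. The cone of $A\to M$ is an extension of the third terms of the two triangles. It lies in $\DMb^{>a}(X)$ by (W2).
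\end{proof}

\begin{definition}
Let $\wDM^{\le a}(X)\subset DM(X)$ be the localizing subcategory generated by the constructible motives all of whose realizations lie in $\wD^{\le a}(X)$. Let $\wDM^{>a}(X)$ be its right orthogonal. Since the generators are compact, the pair is an $m$-structure on $DM(X)$. We write $w_{\le a}$ and $w_{>a}$ for its truncations.
\end{definition}

\begin{theorem}\label{main}
For $M\in DM_c(X)$, the functor $\Pi$ sends the triangle $w_{\le a}M\to M\to w_{>a}M\to$ to the triangle $\bar w_{\le a}M\to M\to\bar w_{>a}M\to$ of $\DMb(X)$. In particular, for every $\ell$,
\[
r_\ell(w_{\le a}M)=w_{\le a}(r_\ell M),\qquad r_\ell(w_{>a}M)=w_{>a}(r_\ell M).
\]
\end{theorem}

\begin{proof}
Put $B=\Pi_*\bar w_{>a}M$. Let $M\to B$ be adjoint to the truncation map, and let $A$ be its fibre. Since $\Pi\Pi_*=\mathrm{Id}$, the functor $\Pi$ sends $A\to M\to B\to$ to the truncation triangle of \ref{mbar}. So it suffices to prove that $A\in\wDM^{\le a}(X)$ and $B\in\wDM^{>a}(X)$.

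The generators of $\wDM^{\le a}(X)$ are stable under shifts. For any generator $N$ we have $\Hom(N,B)=\Hom(\Pi N,\bar w_{>a}M)=0$. Hence $B\in\wDM^{>a}(X)$.

By \ref{quotient} there is $N\in DM_c(X)$ with $\Pi N\cong\Pi(A\oplus A[1])$. Its realizations lie in $\wD^{\le a}$, so it is a generator. The fibres of the unit maps
\[
N\longrightarrow\Pi_*\Pi N\cong\Pi_*\Pi(A\oplus A[1])\longleftarrow A\oplus A[1]
\]
lie in the kernel of $\Pi$. This kernel is generated by phantoms, which are themselves generators of $\wDM^{\le a}(X)$. Hence $A\oplus A[1]$, and with it $A$, lies in $\wDM^{\le a}(X)$.
\end{proof}

\begin{remark}
On a stratified scheme one can glue the $m$-structures of \ref{mbar}, with a different integer on each stratum. The result is again detected by realizations, and the proof of \ref{main} applies to it unchanged. This lifts the stratified truncations of \cite[\S3]{Mo}, which define Morel's weighted complexes.
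\end{remark}

\subsection{The intersection complex}\label{sec:ic}

Let $j:U\hookrightarrow X$ be an open immersion with closed complement $i:Z\hookrightarrow X$. For $N\in DM_c(U)$ of Morel weight $a$, put
\[
j_{!*}N:=w_{\le a}j_*N\in DM(X).
\]
For $N\in\DMb(U)$ of Morel weight $a$, put $\bar\jmath_{!*}N:=\bar w_{\le a}j_*N\in\DMb(X)$. By \ref{main} we have $\Pi j_{!*}N=\bar\jmath_{!*}N$ for constructible $N$.

\begin{theorem}\label{IC}
Let $N,N'\in DM_c(U)$ have Morel weight $a$.
\begin{enumerate}[(1)]
\item We have $j^*j_{!*}N=N$, and restriction $\Hom(j_{!*}N,j_{!*}N')\to\Hom(N,N')$ is bijective. In particular $j_{!*}N$ has no nonzero summand supported on $Z$.
\item If $r_\ell N$ is a shifted perverse sheaf, then $r_\ell(j_{!*}N)=j_{!*}(r_\ell N)$.
\item Let $c:X\to X'$ be finite and let $j':U'\hookrightarrow X'$ be open with $U=c^{-1}(U')$. Then $c_*j_{!*}N=j'_{!*}c_*N$.
\end{enumerate}
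The same statements hold for $\bar\jmath_{!*}$ in $\DMb$.
\end{theorem}

\begin{proof}
By (W2), $j^*$ and its left adjoint $j_!$ preserve $\wDM^{\le a}$. So $j^*$ also preserves $\wDM^{>a}$ and commutes with $w_{\le a}$. Hence $j^*j_{!*}N=N$. By adjunction,
\[
\Hom(j_{!*}N,j_{!*}N')=\Hom(j_{!*}N,j_*N')=\Hom(N,N').
\]
This proves (1). Part (2) follows from \ref{main} and (W3). For (3), both $c_*=c_!$ and $c^*$ preserve $\wDM^{\le a}$, so $c_*$ commutes with $w_{\le a}$. The proofs in $\DMb$ are the same.
\end{proof}

\begin{para}\label{unique}
Let $N\in\DMb(U)$ have Morel weight $a$, with realizations that are shifted perverse sheaves. Let $J\in\DMb(X)$ be any extension of $N$ whose realizations are the intermediate extensions. Then $J\cong\bar\jmath_{!*}N$ canonically. Indeed $J\in\DMb^{\le a}(X)$, and by (W3) the cone of $J\to j_*N$ lies in $\DMb^{>a}(X)$.

In particular, any constructible intermediate extension with the correct realizations, such as one obtained by the method of \cite{Wi17}, agrees with ours modulo phantoms. By \ref{IC}(1) its endomorphisms that vanish on $U$ factor through phantoms.
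\end{para}

\begin{theorem}\label{decomposition}
Let $f:Y\to X$ be projective, with $Y$ smooth of pure dimension $n$. Put $\gr_a=\bar w_{\le a}\bar w_{\ge a}$. In $\DMb(X)$ there are isomorphisms
\[
f_*1_Y\cong\bigoplus_a\gr_af_*1_Y,\qquad \gr_af_*1_Y\cong\bigoplus_\alpha i_{\alpha*}\bar\jmath_{\alpha!*}N_{a,\alpha}.
\]
The first induces the identity on each $\gr_a$, and $\gr_af_*1_Y$ realizes to $\pH^a(f_*\Q_\ell)[-a]$. In the second, $U_\alpha\xrightarrow{j_\alpha}Z_\alpha\xrightarrow{i_\alpha}X$ are smooth open subsets of closed subschemes, and $N_{a,\alpha}\in\DMb(U_\alpha)$ is dualizable of Morel weight $a$.
\end{theorem}

\begin{proof}
The perverse sheaf $\pH^a(f_*\Q_\ell)$ is pure of weight $a$. So on $f_*\Q_\ell$ Morel's truncation is the perverse truncation, which gives the realization of $\gr_a$.

For the first isomorphism we use Deligne's argument \cite{De68}. Let $M=f_*1_Y$. The powers of a relatively ample class give morphisms $\lambda_s:M\to M\tw s$. By relative hard Lefschetz and conservativity they induce isomorphisms $\gr_{n-s}M\to(\gr_{n+s}M)\tw s$. Choose $s>0$ such that $\gr_aM=0$ for $|a-n|>s$. The composite
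\[
\gr_{n-s}M\to M\xrightarrow{\lambda_s}M\tw s\to(\gr_{n+s}M)\tw s
\]
is invertible, so the first arrow has a retraction and the last has a section. Hence $M\cong\gr_{n-s}M\oplus M'\oplus\gr_{n+s}M$. The graded pieces of $M'$ are those of $M$ with $|a-n|<s$, and the components on $M'$ of $\lambda_1,\dots,\lambda_{s-1}$ induce the same isomorphisms between them. We conclude by descending induction on $s$.

Now let $P\in\DMb(X)$ have Morel weight $a$, with realizations that are shifted perverse sheaves. Let $j,i$ be complementary open and closed immersions. By \cite[5.3.11]{BBD}, $r_\ell P=j_{!*}j^*r_\ell P\oplus i_*\mathcal Q$ for some $\mathcal Q$. By (W3) the composite
\[
i_*\bar w_{\le a}i^!P\to P\to i_*\bar w_{\ge a}i^*P
\]
realizes to the identity of $i_*\mathcal Q$, so it is invertible. The complementary summand of $P$ realizes to the intermediate extension, and \ref{unique} gives
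\begin{equation}\label{support}
P\cong\bar\jmath_{!*}j^*P\oplus i_*P'',\qquad P''=\bar w_{\le a}i^!P .
\end{equation}
By (M2) and (M3) we can choose a smooth nonempty open subset of $X_{red}$ on which $P$ is dualizable. The second isomorphism follows from \eqref{support} by noetherian induction.
\end{proof}

\begin{corollary}\label{ICX}
Let $X$ be a variety of dimension $d$ with smooth locus $j:U\hookrightarrow X$, and put $IM_X=j_{!*}1_U\in DM(X)$.
\begin{enumerate}[(1)]
\item We have $j^*IM_X=1_U$, $\End(IM_X)=\Q$, and $r_\ell(IM_X)=IC_X$ for every $\ell$.
\item There is $M\in DM_c(X)$ with $r_\ell M\cong IC_X\oplus IC_X[1]$ for every $\ell$.
\item The object $\Pi IM_X$ lies in $\DMb(X)$, and its Verdier dual is $\Pi IM_X\tw d$. It is a summand of $f_*1_Y$ for every projective alteration $f:Y\to X$ with $Y$ smooth.
\item Restriction $\Hom_{DM(X)}(1_X,IM_X\tw r)\to CH^r(U)_\Q$ is surjective for every $r$.
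\item If $P(X)=0$, then $IM_X$ is a Chow motive, and it is the motivic intersection complex in the sense of \cite{Wi12}.
\end{enumerate}
\end{corollary}

\begin{proof}
The motive $1_U$ has Morel weight $d$, so (1) is a case of \ref{IC}. We have $\Pi IM_X=\bar\jmath_{!*}1_U\in\DMb(X)$, and (2) follows from \ref{quotient}.

(3) The dual of $\Pi IM_X\tw d$ extends $1_U$ and realizes to $IC_X$, so \ref{unique} gives the duality. By (M4) the unit $\iota:1_U\to j^*f_*1_Y$ has a retraction $\tau$. Applying $\gr_d$, we see that $1_U$ is a summand of $j^*P$, where $P=\gr_df_*1_Y$. By \ref{decomposition} and \eqref{support}, the composite
\[
\sigma:f_*1_Y\to P\to\bar\jmath_{!*}j^*P\xrightarrow{\bar\jmath_{!*}\gr_d\tau}\bar\jmath_{!*}1_U
\]
is a split epimorphism. Moreover $j^*\sigma\circ\iota=\mathrm{Id}$, as one checks after applying $\gr_d$.

(4) Let $z\in CH^r(U)_\Q=\Hom(1_X,j_*1_U\tw r)$. By the proof of \ref{main}, the obstruction to lifting $z$ lies in
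\[
\Hom_{DM(X)}(1_X,(w_{>d}j_*1_U)\tw r)=\Hom_{\DMb(X)}(1_X,(\bar w_{>d}j_*1_U)\tw r).
\]
So it suffices to lift $z$ in $\DMb(X)$. Choose an alteration as in (3), which exists by \cite{dJ}. Extend $f^*z$ to a cycle on $Y$ and apply $\sigma$.

(5) If $P(X)=0$ then $\Pi$ is an equivalence. So $IM_X$ is a summand of the Chow motive $f_*1_Y$ by (3), and the conditions of \cite{Wi12} hold by \ref{IC}(1).
\end{proof}

\begin{corollary}\label{anyfield}
Let $K$ be any field of characteristic $p$. Let $X$ be geometrically integral, separated and of finite type over $K$, with smooth locus $U$. There is an object of $DM(X)$ which restricts to $1_U$ and realizes to $IC_X$ for every $\ell\neq p$. There is also an object of $DM_c(X)$ which realizes to $IC_X\oplus IC_X[1]$ for every $\ell\ne p$.
\end{corollary}

\begin{proof}
Write $X=\mathcal X\times_B\Spec K$, where $\mathcal X\to B$ is a morphism of varieties over $\mathbb F_p$, the base $B$ is smooth, and $\Spec K\to B$ is dominant. Then $U$ maps into the smooth locus of $\mathcal X$. Pull back the motives of \ref{ICX}(1) and (2) from $\mathcal X$ to $X$. Realization commutes with pull-back. The intersection complex is compatible with passage to the generic fibre and with extension of the base field.
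\end{proof}

\subsection{Shimura varieties}\label{sec:shimura}

\begin{para}\label{tower}
Let $G$ be a locally profinite group acting on a tower of schemes $X_K$ over $k$, indexed by the sufficiently small compact open subgroups $K$. Thus for $g^{-1}K'g\subset K$ we have morphisms $[g]:X_{K'}\to X_K$. They are compatible with composition, and $[g]=\mathrm{Id}$ if $g\in K=K'$. We assume that they are finite.

Let $j:U_K\hookrightarrow X_K$ be open subsets with $[g]^{-1}U_K=U_{K'}$. We assume that $U_{K'}\to U_K$ is an \'etale Galois cover with group $K/K'$ whenever $K'$ is normal in $K$. Let $N_K\in DM_c(U_K)$ have Morel weight $a$. Suppose given isomorphisms $[g]^*N_K\cong N_{K'}$ which are compatible with composition and are the identity if $g\in K=K'$.

The basic example is the special fibre at $p$ of the Baily--Borel compactification of the Siegel modular variety of any genus $n$, with $G=GSp_{2n}(\mathbb A_f^p)$; see \cite[\S1.3]{Mo}. For $N_K$ we may take any Chow--K\"unneth component of any Kuga--Sato family.
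\end{para}

\begin{corollary}\label{hecke}
In the situation of \ref{tower}, the Hecke algebra $\Q[K\backslash G/K]$ acts on the intersection motive $M_K=a_{X_K*}j_{!*}N_K\in DM(k)$. If the $r_\ell N_K$ are shifted perverse sheaves, this action realizes for every $\ell$ to the usual action on intersection cohomology.
\end{corollary}

\begin{proof}
By \ref{IC}(1) and (3), the unit $N_K\to[g]_*N_{K'}$ extends uniquely to $j_{!*}N_K\to[g]_*j_{!*}N_{K'}$. By uniqueness the resulting morphisms $M_K\to M_{K'}$ are compatible with composition.

If $K'$ is normal in $K$, then $N_K$ is the image of the averaging idempotent of $K/K'$ on $[1]_*N_{K'}$. So $M_K$ is the image of this idempotent on $M_{K'}$. Hence, for every $A\in DM(k)$, the space $\varinjlim_{K'}\Hom(A,M_{K'})$ is a smooth representation of $G$ whose $K$-invariants are $\Hom(A,M_K)$. The Hecke algebra acts on these invariants naturally in $A$, and so it acts on $M_K$.

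The usual action is built in the same way from the intermediate extensions of the realized unit maps. The last claim therefore follows from \ref{IC}(2).
\end{proof}

\end{document}
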